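# The optimal modulus of continuity of Hessian measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Trudinger and Wang proved that the $k$-Hessian measure of a $k$-convex function is weakly continuous under convergence in measure. We determine the modulus of this continuity up to a constant factor. The result covers all $2\le k\le n$, the distance of convergence in measure, every $L^p$ distance, and test functions in every Hölder class. The modulus is always a pure power, with no logarithmic loss in the critical cases. The proof rests on an endpoint gradient estimate, applied to sup-convolutions.

## 1. Introduction

In [14], [15], Trudinger and Wang attached a Borel measure $\mu_k[u]$ to every proper $k$-convex function $u$. The main theorem of [15] asserts that $\mu_k[u_m]\to\mu_k[u]$ weakly whenever $u_m\to u$ locally in measure. It was extended to mixed Hessian measures in [16], and it underlies the potential estimates of Labutin [9]. Recently Fang and Phuc [6] proved uniqueness and stability for the associated Dirichlet problem. These convergence theorems give no rate. Our purpose is to find the exact rate in the theorem of [15].

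Let $\Omega$ be a domain in $\mathbf R^n$. We denote by $S_l$ the $l$-th elementary symmetric function and put
$$F_l[u]=S_l(\lambda(D^2u)),\qquad \Gamma_k=\{\lambda\in\mathbf R^n\mid S_1(\lambda),\dots,S_k(\lambda)\ge0\},$$
where $\lambda(D^2u)$ is the vector of eigenvalues. An upper semi-continuous function $u:\Omega\to[-\infty,\infty)$, $u\not\equiv-\infty$, belongs to the class $\Phi^k(\Omega)$ of proper *$k$-convex* functions if $\lambda(D^2P)\in\Gamma_k$ for each quadratic polynomial $P$ touching $u$ from above. The measure $\mu_k[u]$ is the weak limit of $F_k[u_h]\,dx$, where $u_h$ are the mollifications of $u$. Since $\mu_1=\Delta$ is linear, we assume throughout that $2\le k\le n$.

We measure the distance between functions by
$$d_p(u,v)=\|u-v\|_{L^p(\Omega)}\quad(0<p\le\infty),\qquad d_0(u,v)=\inf\{\varepsilon>0 : |\{|u-v|>\varepsilon\}|\le\varepsilon\}.$$
Thus $d_0$ metrizes convergence in measure. For $0\le p<\infty$ let
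$$N(p)=\max\Big\{k-1,\ \frac n2\Big(1-\frac pk\Big)\Big\},\tag{1.1}$$
and define
$$\theta_0=\frac1{N(0)},\qquad \theta_p=\frac p{p+N(p)}\quad(0<p<\infty),\qquad\theta_\infty=1.\tag{1.2}$$
We write $\|\eta\|_\alpha$ for the norm of $C^{0,\alpha}(\mathbf R^n)$ if $0<\alpha\le1$, and for that of $C^{1,\alpha-1}(\mathbf R^n)$ if $1<\alpha\le2$.

**THEOREM 1.1.** *Let $0\le p\le\infty$, $0<\alpha\le2$ and $\Omega'\subset\subset\Omega$. If $u,v\in\Phi^k(\Omega)$ have $L^1(\Omega)$ norm at most $1$, then for every $\eta$ supported in $\Omega'$,*
$$\Big|\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\Big|\le C\,\|\eta\|_\alpha\;d_p(u,v)^{\alpha\theta_p/2},\tag{1.3}$$
*where $C$ depends only on $n,k,\Omega$ and $\Omega'$.*

This estimate cannot be improved for any value of the parameters.

**THEOREM 1.2.** *Let $\Omega$ be bounded, $\Omega'\subset\subset\Omega$ open and nonempty, $0\le p\le\infty$ and $0<\alpha\le2$. There is $c>0$ such that for all small $\delta>0$ one can find $u,v,\eta$ as in Theorem 1.1 with $d_p(u,v)\le\delta$, $\|\eta\|_\alpha\le1$ and*
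$$\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\ge c\,\delta^{\alpha\theta_p/2}.$$
*When $\alpha=2$, a single function $\eta\in C_0^\infty(\Omega')$ serves for all $\delta$.*

A sequence converging locally in measure in $\Phi^k(\Omega)$ is bounded in $L^1_{\rm loc}$, so Theorem 1.1 contains the continuity theorem of [15]. For test functions of class $C^2$ or better, the optimal exponents for convergence in measure and in $L^1$ are
$$\theta_0=\min\Big\{\frac1{k-1},\frac2n\Big\},\qquad 
\theta_1=\begin{cases}\dfrac1k,& k\ge n/2,\\[2mm] \dfrac{2k}{n(k-1)+2k},& k\le n/2.\end{cases}$$

The case $p=\infty$ of (1.3) follows directly from the integration by parts in [14], [15]. For $k>n/2$, interpolation with the Hölder estimate [15, Theorem 2.7] then gives some exponent for finite $p$, though not the right one. For convex functions and $p=1$ it gives $1/(n+1)$ in place of $1/n$. The closest sharp result we know is that of Hug and Schneider [8], which builds on Chazal, Cohen-Steiner and Mérigot [5]. It says that support measures of convex bodies are $1/2$-Hölder in the Hausdorff metric, and it corresponds to $p=\infty$, $\alpha=1$. There are also continuity estimates for distributional Jacobians and Hessians in fractional Sobolev norms [2], [3], [17]. For $F_k$ the relevant space is $W^{2-2/k,k}$, which for $k\ge3$ does not even contain $|x_1|$ locally.

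The two terms in (1.1) come from two kinds of singularity: creases of codimension $k-1$, and the pole of the fundamental solution. They balance at
$$p_*=k-\frac{2k(k-1)}n,\tag{1.4}$$
which equals $1$ when $k=n/2$. To reach this case one would like to bound $\int|Du|^{n/(n-k)}F_{k-1}[u]$. This is the endpoint excluded in [15, Theorem 4.1], and the integral diverges for the fundamental solution. We show that the divergence is confined to the set where the most negative eigenvalue of $D^2u$ is comparable in size with $\Delta u$. On that set the whole Hessian lies in weak $L^k$, which is enough.

Section 2 collects the facts we quote and proves two algebraic inequalities. The weak $L^k$ bound is derived in Section 3. Section 4 contains the endpoint gradient estimates and their consequence for sup-convolutions (Theorem 4.3). In Section 5 we prove Theorem 1.1, along with a quantitative form of [15, Theorem 5.2]. The examples proving Theorem 1.2 are given in Section 6.

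## 2. Properties of $k$-convex functions

We write $B_r=B_r(0)$, and $\omega_m$ for the volume of the unit ball of $\mathbf R^m$. Unless otherwise stated, constants depend only on $n$ and $k$.

We use the following standard facts [4], [12], [18]. The symmetric matrices with eigenvalues in $\Gamma_k$ form a convex cone, on which $S_l(\lambda(A+B))\ge S_l(\lambda(A))$ for $l\le k$. Deleting one entry from an interior point of $\Gamma_k$ gives an interior point of $\Gamma_{k-1}\subset\mathbf R^{n-1}$. We denote by $S_{l;i}$ and $S_{l;i,j}$ the symmetric functions with the indicated entries deleted. Since $S_2\ge0$, we have $|\lambda|\le S_1(\lambda)$ on $\Gamma_k$.

For smooth $u$, the matrix $F_l^{ij}[u]=\partial F_l/\partial(D_{ij}u)$ is divergence free. It has eigenvalues $S_{l-1;i}$ and trace $(n-l+1)F_{l-1}[u]$, and it is nonnegative when $u$ is $l$-convex. If $V\in C^\infty(\overline{B_R})$ is constant on $\partial B_R$, the divergence theorem gives Reilly's formula
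$$l\int_{B_R}F_l[V]=\binom{n-1}{l-1}R^{1-l}\int_{\partial B_R}(D_\gamma V)^l,\qquad1\le l\le n,\tag{2.1}$$
where $\gamma$ is the outer normal. Newton's inequality in $m$ real variables reads
$$S_{l-1}S_{l+1}\le\frac{l(m-l)}{(l+1)(m-l+1)}S_l^2,\qquad0\le l\le m,\tag{2.2}$$
with $S_0=1$ and $S_{-1}=S_{m+1}=0$.

Put $\lambda^-=\max\{0,-\lambda_1,\dots,-\lambda_n\}$. The first part of the next lemma is the inequality behind [15, Lemma 4.2]. The second part restricts where it can be close to equality.

**LEMMA 2.1.** *Let $k<n$, $\lambda\in\Gamma_k$ and $q_l=n(k-l)/(n-k)$. For $1\le l\le k-1$ and every $i$,*
$$S_l+\frac{q_l}l\lambda_iS_{l-1;i}\ge0.\tag{2.3}$$
*Moreover, there is $K=K(n,k)$ such that $S_1(\lambda)\ge K\lambda^-$ implies*
$$S_{k-1}+\frac{q_{k-1}}{k-1}\lambda_iS_{k-2;i}\ge\frac1{2k^2}S_{k-1}.\tag{2.4}$$

*Proof.* Adding $\varepsilon(1,\dots,1)$ to $\lambda$ preserves the hypotheses, so we may suppose that $\lambda$ is interior to $\Gamma_k$. Only the case $\lambda_i=-\kappa<0$ needs proof. Put $\sigma_l=S_{l;i}$. Then $\sigma_0,\dots,\sigma_{k-1}>0$ and $\sigma_k-\kappa\sigma_{k-1}=S_k>0$. The left side of (2.3) equals
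$$\sigma_l-b_l\kappa\sigma_{l-1},\qquad b_l=1+\frac{q_l}l=\frac{k(n-l)}{l(n-k)}.$$
By (2.2), $\frac l{n-l}\,\sigma_l/\sigma_{l-1}$ is nonincreasing for $1\le l\le k$. Hence $\kappa\le\sigma_k/\sigma_{k-1}\le\sigma_l/(b_l\sigma_{l-1})$, which is (2.3).

For (2.4), put $j=k-1$, let $\lambda_1>0$ be the largest entry, and write $e_l=S_{l;1,i}$. We have $e_0,\dots,e_{j-1}>0$ and $e_j-\kappa e_{j-1}=S_{j;1}>0$. By (2.2) in $n-2$ variables,
$$b_j\kappa e_{j-2}\le b_j\frac{e_je_{j-2}}{e_{j-1}}\le\frac{(j+1)(n-j)}{j(n-1-j)}\cdot\frac{(j-1)(n-1-j)}{j(n-j)}\,e_{j-1}=\Big(1-\frac1{j^2}\Big)e_{j-1}.$$
Take $K=2nb_jj^2$. Since $S_1\le n\lambda_1$, we have $b_j\kappa\le\lambda_1/(2j^2)$. Therefore
$$b_j\kappa\sigma_{j-1}=b_j\kappa(\lambda_1e_{j-2}+e_{j-1})\le\Big(1-\frac1{2j^2}\Big)\lambda_1e_{j-1}\le\Big(1-\frac1{2j^2}\Big)\sigma_j.$$
As $\sigma_j\ge S_j$, (2.4) follows. $\square$

**LEMMA 2.2.** *Let $k<n$ and $c=1/(2k+2)$. For $\lambda\in\Gamma_k$,*
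$$c\,(\lambda^-)^{k+1}+S_{k+1}(\lambda)\le C\,S_k(\lambda)^{1+1/k}.\tag{2.5}$$

*Proof.* By continuity we may take $\lambda$ interior. If $\lambda^-=0$, this is Maclaurin's inequality. Otherwise let $\lambda_i=-\kappa=-\lambda^-$, define $\sigma_l$ as above, and put $t=\sigma_k/\sigma_{k-1}\ge\kappa$. By (2.2), $t^k\le\sigma_k$ and $\sigma_{k+1}\le(1-2c)t\sigma_k$. Thus
$$S_k=\sigma_k(1-\kappa/t),\qquad S_{k+1}\le\sigma_k\big((1-2c)t-\kappa\big).$$
If $\kappa\ge(1-c)t$, then $S_{k+1}\le-ct\sigma_k\le-c\kappa^{k+1}$. If $\kappa<(1-c)t$, then $S_k\ge c\sigma_k$, while the left side of (2.5) is at most $2t\sigma_k\le2\sigma_k^{1+1/k}$. $\square$

We quote the following analytic results.

**(A)** [15, Lemma 2.3]. The mollifications $u_h$ of $u\in\Phi^k$, formed with a radial kernel, are smooth and $k$-convex. They decrease to $u$ as $h\searrow0$.

**(B)** [15, Theorem 3.1], rescaled. If $u\le0$ is $C^2$ and $k$-convex in $B_\rho(x)$, then for $1\le l\le k$,
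$$\int_{B_{\rho/2}(x)}F_l[u]\le C\rho^{n-2l}\Big(\rho^{-n}\int_{B_\rho(x)}|u|\Big)^l.$$

**(C)** [4]; [13, Theorem 4.1]; see [15, Theorem 3.2 and (6.4)]. Let $B$ be a ball and $\psi\in C^\infty(\overline B)$ be positive. There is a unique $k$-convex $V\in C^\infty(\overline B)$ with $F_k[V]=\psi$ in $B$ and $V=0$ on $\partial B$. On compact subsets of $B$, these solutions satisfy Hölder estimates that are uniform when $\sup|V|$ and $\sup\psi$ stay bounded.

**(D)** [15, Theorem 3.5, (3.13) and (3.5)]. Let $u\le0$ be smooth and $k$-convex near $\overline{B_3}$. Solving $F_k=0$ in the shell $2<|x|<3$ gives $\tilde u\in\Phi^k(B_3)\cap C^0(\overline{B_3})$ such that $\tilde u=u$ in $B_2$, $u\le\tilde u\le0$ in $B_3$, and $|\tilde u(x)|\le C\int_{B_3}|u|$ for $9/4\le|x|\le5/2$.

It is convenient to work with entire functions. Let $\mathcal K$ be the set of continuous $u\in\Phi^k(\mathbf R^n)$ such that $u(x)=\phi(|x|)$ for $|x|\ge R$, for some $R<3$ and some $\phi$ with Lipschitz constant at most $1$. This set is convex, and $u\in\mathcal K$ implies $u_h\in\mathcal K$ for small $h$. By the maximum principle, $\phi(r)=\max_{\overline{B_r}}u$ for $r\ge R$. In particular $\phi$ is nondecreasing.

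**LEMMA 2.3.** *There is $A=A(n,k)\ge1$ with the following property. If $u\in\Phi^k(B_4)$ is smooth and $\|u\|_{L^1(B_4)}\le1$, then $u/A$ agrees in $B_2$ with a member of $\mathcal K$.*

*Proof.* Since $u$ is subharmonic, $u\le C_0$ near $\overline{B_3}$. Apply (D) to $u-C_0$, and choose $A$ so that $\tilde u/A>-1/4$ for $9/4\le|x|\le5/2$. Consider the function equal to $\tilde u/A$ for $|x|<5/2$, to $\max\{\tilde u/A,\,|x|-11/4\}$ for $9/4<|x|<3$, and to $|x|-11/4$ for $|x|>11/4$. These definitions agree on the overlaps, so the function lies in $\mathcal K$. Now add $C_0/A$. $\square$

For $u\in\Phi^k$, the inequality $|D^2u_h|\le\Delta u_h$ shows that the distributional Hessian of $u$ is a measure. From now on $D^2u$ denotes the density of its absolutely continuous part. The functions $\Delta u$, $F_l[u]$ and $\lambda^-[u]$ are computed from this density. By Lebesgue's differentiation theorem,
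$$Du_h\to Du,\qquad D^2u_h\to D^2u\qquad\text{almost everywhere}.\tag{2.6}$$
In particular $\lambda(D^2u)\in\Gamma_k$ almost everywhere.

## 3. A second derivative estimate

The lemma of this section will handle the set on which the endpoint gradient estimate fails. In its proof an obstacle problem takes the place of a Calderón–Zygmund decomposition. This device was used for the Riesz transforms by Ouyang, Spector and Stockdale [11].

**LEMMA 3.1.** *For $u\in\mathcal K$ and $t>0$,*
$$|\{x\in B_3\mid\lambda^-[u]>t\}|\le Ct^{-k}.\tag{3.1}$$

*Proof.* For $k=n$ the set is null, so let $k<n$. Write $B=B_3$. By (2.6) and Fatou's lemma we may take $u$ smooth. After subtracting a constant, $u=0$ and $0\le D_\gamma u\le1$ on $\partial B$.

We first solve an approximate obstacle problem. Fix $\varepsilon\in(0,1)$ and a smooth partition of unity $\zeta_1,\dots,\zeta_J$ on $\overline B$ whose supports are nonempty and have diameter at most $\varepsilon$. For $b\in[0,1]^J$, let $V^b$ be the solution given by (C) of
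$$F_k[V^b]=\psi^b:=\varepsilon^k+t^k\sum_ib_i\zeta_i\ \text{ in }B,\qquad V^b=0\ \text{ on }\partial B.$$
If $\psi^b\le(1+\delta)^k\psi^{b'}$, then $V^b\ge(1+\delta)V^{b'}$ by the comparison principle. Hence $b\mapsto V^b\in C^0(\overline B)$ is continuous, and so are the functions
$$m_i(b)=\min_{\operatorname{supp}\zeta_i}(V^b-u).$$
Let $\Pi$ be the nearest point projection of $\mathbf R$ onto $[0,1]$. By Brouwer's theorem, the map $b\mapsto(\Pi(b_i+m_i(b)))_i$ has a fixed point $b$. At this point $b_i=1$ if $m_i>0$, and $b_i=0$ if $m_i<0$. The function $V_\varepsilon=V^b$ therefore satisfies
$$\begin{aligned}F_k[V_\varepsilon](x)&=\varepsilon^k&&\text{if }V_\varepsilon(x)<u(x),\\ F_k[V_\varepsilon](x)&=\varepsilon^k+t^k&&\text{if }V_\varepsilon>u\text{ on }\overline{B_\varepsilon(x)}\cap\overline B.\end{aligned}\tag{3.2}$$

We claim that $u+\varepsilon(|x|^2-9)\le V_\varepsilon\le0$. The upper bound is the maximum principle. If the lower bound failed, then $V_\varepsilon-u-\varepsilon(|x|^2-9)$ would have a negative interior minimum. There $V_\varepsilon<u$ and $D^2V_\varepsilon\ge D^2u+2\varepsilon I$. This gives $F_k[V_\varepsilon]\ge(2\varepsilon)^k$, contrary to (3.2).

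It follows that $0\le D_\gamma V_\varepsilon\le7$ on $\partial B$. By (2.1),
$$\int_BF_k[V_\varepsilon]\le C,\qquad\int_BF_{k+1}[V_\varepsilon]\ge0.\tag{3.3}$$
Integrating (2.5), and using $F_k[V_\varepsilon]\le(t+\varepsilon)^k$, we get
$$\int_B\lambda^-[V_\varepsilon]^{k+1}\le C\int_BF_k[V_\varepsilon]^{1+1/k}\le C(t+\varepsilon).$$

By (C), along a sequence $\varepsilon\to0$ the functions $V_\varepsilon$ converge locally uniformly to a continuous $k$-convex function $V\ge u$. We may also assume that $\lambda^-[V_\varepsilon]$ converges weakly in $L^{k+1}(B)$ to some $g\ge0$. Then $\int_Bg^{k+1}\le Ct$. The inequality $D^2V_\varepsilon+\lambda^-[V_\varepsilon]I\ge0$ passes to the limit in the sense of distributions. Taking absolutely continuous parts gives $\lambda^-[V]\le g$ almost everywhere.

On any compact subset of the open set $\{V>u\}$, (3.2) gives $F_k[V_\varepsilon]\ge t^k$ for small $\varepsilon$. Thus $|\{V>u\}|\le Ct^{-k}$ by (3.3).

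The $BV_{\rm loc}$ function $D(V-u)$ vanishes almost everywhere on $\{V=u\}$. Hence $D^2V=D^2u$ almost everywhere on that set [1, Proposition 3.73 and Theorem 3.83]. We conclude that
$$|\{\lambda^-[u]>t\}\cap B|\le|\{V>u\}|+|\{g>t\}|\le Ct^{-k}.\qquad\square$$

## 4. Gradient estimates

The next two lemmas are endpoint versions of [15, Theorem 4.1] for $l=k-1$ and $l=0$. They use the divergence structure introduced there. The second is also a consequence of the recent pointwise potential estimates of He [7] and of Liu, Ma and Zang [10], but a direct proof is short.

**LEMMA 4.1.** *Let $k<n$, $q=n/(n-k)$, and let $K$ be as in Lemma 2.1. For $u\in\mathcal K$,*
$$\int_{B_3\cap\{\Delta u>K\lambda^-[u]\}}|Du|^qF_{k-1}[u]\le C.\tag{4.1}$$

*Proof.* By (2.6) and Fatou's lemma we may take $u$ smooth. The vector field $X^i=|Du|^qF_{k-1}^{ij}[u]D_ju$ is of class $C^1$, and its divergence vanishes where $Du=0$. At any other point, choose coordinates diagonalizing $D^2u$ and put $\xi=Du/|Du|$. Then
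$$\operatorname{div}X=(k-1)|Du|^q\sum_i\xi_i^2\Big(S_{k-1}+\frac q{k-1}\lambda_iS_{k-2;i}\Big).$$
Since $q=q_{k-1}$, Lemma 2.1 shows that $\operatorname{div}X\ge0$ everywhere. It also shows that $\operatorname{div}X\ge|Du|^qF_{k-1}[u]/(2k^2)$ where $\Delta u>K\lambda^-[u]$. On $\partial B_3$,
$$X\cdot\gamma=\binom{n-1}{k-2}3^{2-k}\phi'(3)^{q+k-1}\le C.$$
The divergence theorem gives (4.1). $\square$

**LEMMA 4.2.** *For $u\in\mathcal K$ and measurable $E\subset B_3$,*
$$\int_E|Du|\le C|E|^{1+1/n-1/k}.\tag{4.2}$$

*Proof.* If $k=n$, then $u$ is convex with slope at most $1$ at infinity, so $|Du|\le1$. Let $k<n$. We may take $u$ smooth. Put $r=q_1=n(k-1)/(n-k)$ and let $M\ge1$.

By (2.3) with $l=1$, the locally Lipschitz field $\min\{|Du|,M\}^rDu$ has nonnegative divergence almost everywhere. Where $|Du|>M$ this divergence equals $M^r\Delta u$. The flux through $\partial B_3$ is at most $|\partial B_3|$. Since $(|Du|-M)^+$ vanishes outside $B_3$, the Sobolev inequality yields
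$$\|(|Du|-M)^+\|_{L^{n/(n-1)}}\le C\int_{\{|Du|>M\}}|D^2u|\le C\int_{\{|Du|>M\}}\Delta u\le CM^{-r}.$$
Hence $\int_E|Du|\le M|E|+CM^{-r}|E|^{1/n}$. For $|E|>0$, the choice $M=(|B_3|/|E|)^{1/k-1/n}$ gives (4.2). $\square$

Lemma 4.1 controls the gradient at a point, whereas we shall need to control the growth of a function on all balls about that point. For this we use the sup-convolution
$$Q_\tau u(x)=\sup_{z\in\mathbf R^n}\Big\{u(x+z)-\tau\Big(\frac{|z|}\tau\Big)^{n/k}\Big\},\qquad\tau>0.\tag{4.3}$$
The exponent $n/k$ is chosen because it is conjugate to $q=n/(n-k)$.

**THEOREM 4.3.** *For $u,w\in\mathcal K$ and $\tau>0$ there is a measurable set $G\subset B_3$ such that*
$$\int_G(Q_\tau u-u)\,F_{k-1}[w]\le C\tau\tag{4.4}$$
*and, for every measurable $E\subset B_3\setminus G$,*
$$\int_EF_{k-1}[w]\le C|E|^{1/k}.\tag{4.5}$$

*Proof.* If $k=n$, then $|Du|\le1$, so $Q_\tau u=u$ and we take $G=B_3$. Let $k<n$ and $\beta=n/k>1$.

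We first check that $Q_\tau u\in\mathcal K$. Since $u$ is continuous and grows at most linearly, the supremum in (4.3) is attained, with $z$ bounded when $x$ is bounded. Thus $Q_\tau u$ is locally Lipschitz. A quadratic touching $Q_\tau u$ from above also touches a translate of $u$, up to an additive constant, so $Q_\tau u$ is $k$-convex. For $|x|\ge R$, the identity $\phi(r)=\max_{\overline{B_r}}u$ gives
$$Q_\tau u(x)=\sup_{r\ge0}\{\phi(|x|+r)-\tau(r/\tau)^\beta\},$$
which is a $1$-Lipschitz function of $|x|$.

For $i\ge0$ put $\tau_i=2^{-i}\tau$ and $Z_i=Q_{\tau_i}u$. Then $Z_i\searrow u$. Suppose that $Z_i$ is differentiable at $x$, and let $z$ attain the supremum defining $Z_i(x)$. The $C^1$ function
$$y\mapsto u(x+z)-\tau_i\big(|x+z-y|/\tau_i\big)^\beta$$
touches $Z_i$ from below at $x$. Hence $|DZ_i(x)|=\beta(|z|/\tau_i)^{\beta-1}$. Using the same $z$ in the definition of $Z_{i+1}(x)$, we find
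$$Z_i(x)-Z_{i+1}(x)\le(2^{\beta-1}-1)\,\tau_i(|z|/\tau_i)^\beta\le C\tau_i|DZ_i(x)|^q.$$
Summation gives
$$Q_\tau u-u\le C\tau\sum_{i\ge0}2^{-i}|DZ_i|^q\qquad\text{almost everywhere}.\tag{4.6}$$

Now let $s_i=2^{-i/(2q)}$ and $Y_i=\frac12(w+s_iZ_i)\in\mathcal K$. Define
$$G=B_3\cap\{\Delta w>K\lambda^-[w]\}\cap\bigcap_{i\ge0}\{\Delta Y_i>K\lambda^-[Y_i]\}.$$
We have $s_i|DZ_i|\le2|DY_i|+|Dw|$ and $F_{k-1}[w]\le2^{k-1}F_{k-1}[Y_i]$. Lemma 4.1, applied to $Y_i$ and to $w$, gives
$$2^{-i/2}\int_G|DZ_i|^qF_{k-1}[w]\le C\int_G|DY_i|^qF_{k-1}[Y_i]+C\int_G|Dw|^qF_{k-1}[w]\le C.$$
With (4.6), this proves (4.4).

For (4.5), observe that $\Delta w\le2\Delta Y_i$ and $2\lambda^-[Y_i]\le\lambda^-[w]+s_i\lambda^-[Z_i]$. So almost everywhere in $B_3\setminus G$,
$$\Delta w\le K\lambda^-[w]+K\sup_is_i\lambda^-[Z_i].$$
By Lemma 3.1,
$$|\{x\in B_3\setminus G\mid\Delta w>t\}|\le Ct^{-k}\Big(1+\sum_is_i^k\Big)\le Ct^{-k}.$$
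Since $F_{k-1}[w]\le C(\Delta w)^{k-1}$, we obtain
$$\int_EF_{k-1}[w]\le C\int_0^\infty t^{k-2}\min\{|E|,t^{-k}\}\,dt\le C|E|^{1/k}.\qquad\square$$

## 5. Hölder continuity

As in [15], integration by parts reduces Theorem 1.1 to a bound for $\int|u-v|F_{k-1}[w]$. The following theorem provides that bound. Put $\tau_0=\min\{1/16,\,(|B_2|/2)^{2/n}\}$.

**THEOREM 5.1.** *Let $u,v,w\in\Phi^k(B_4)$ be smooth, with $L^1(B_4)$ norms at most $1$, and put $f=u-v$. Suppose that for some $0\le p<\infty$ and $0<\tau\le\tau_0$,*
$$\int_{B_2\cap\{|f|>\tau\}}\Big(\frac{|f|}\tau\Big)^p\le\tau^{N(p)}.\tag{5.1}$$
*Then*
$$\int_{B_1}|f|\,F_{k-1}[w]\le C(n,k)\,\tau.\tag{5.2}$$

*Proof.* Dividing $f$ by $A\ge1$ preserves (5.1). By Lemma 2.3 we may therefore assume that $u,v,w$ lie in $\mathcal K$, are smooth in $B_2$, and have $L^1(B_2)$ norms at most $1$.

Recall $p_*<k$ from (1.4). We have $N(p)=k-1$ for $p\ge p_*$, and the left side of (5.1) is nondecreasing in $p$. So we may also assume
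$$0\le p\le\max\{p_*,0\}.$$
Write $m(a)=|\{x\in B_2:|f|>a\}|$.

*Step 1.* We show that
$$\int_0^\infty m(a)^{1/k}\,da\le C\tau.\tag{5.3}$$
Let $a_0=\tau^{1-n/(2k)}\ge\tau$. By (5.1), $m(a)\le\tau^{N(p)}(\tau/a)^p$ for $a\ge\tau$. At $a=a_0$ this bound equals $\tau^{N(p)+np/(2k)}$, which is at most $\tau^{n/2}$ by (1.1). Hence
$$m(a_0)\le\tau^{n/2},\qquad\int_0^{a_0}m^{1/k}\le C\tau+\frac{a_0\,\tau^{n/(2k)}}{1-p/k}\le C\tau.$$

For the remaining range, put $t_i=2^{-i}\tau^{n/2}$ and $a_{i+1}=a_i+C_1t_i^{2/n-1/k}$. We claim that $m(a_i)\le t_i$ for all $i$, if $C_1$ is large. Suppose this holds for some $i$. Then $(|f|-a_i)^+$ vanishes on at least half of $B_2$. The Sobolev–Poincaré inequality and Lemma 4.2 give
$$(a_{i+1}-a_i)\,m(a_{i+1})^{1-1/n}\le C\int_{B_2\cap\{|f|>a_i\}}|Df|\le Ct_i^{1+1/n-1/k}.$$
Thus $m(a_{i+1})^{1-1/n}\le(C/C_1)\,t_i^{1-1/n}$, and the claim follows. Since $m$ vanishes beyond $\sup_i a_i$,
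$$\int_{a_0}^\infty m^{1/k}\le C_1\sum_it_i^{2/n}\le C\tau.$$
This proves (5.3).

*Step 2.* We deduce that
$$\int_{B_2\cap\{|f|>\tau\}}\Big(\frac{|f|}\tau\Big)^{p_*}\le C\tau^{k-1}.\tag{5.4}$$
If $p_*\le0$, then $p=0$ and $N(0)=k-1$, so (5.4) is immediate from (5.1). Otherwise $p\le p_*$, and we write $p_*=\sigma p+(1-\sigma)k$ with $\sigma=(k-p_*)/(k-p)\in(0,1]$. By Minkowski's inequality and (5.3), $\|f\|_{L^k(B_2)}\le C\tau$. Hölder's inequality then bounds the left side of (5.4) by $C\tau^{\sigma N(p)}$. Finally, $\sigma N(p)=\frac n{2k}(k-p_*)=k-1$.

*Step 3.* Put
$$H=(Q_\tau u-u)+(Q_\tau v-v)+(Q_\tau w-w),\qquad\varepsilon=\min\{1/16,\ \omega_n/8\}.$$
For $a>0$ define
$$E_a=\{x\in B_1:a<|f|\le2a,\ H\le\varepsilon a\},\qquad L_a=\{x\in B_2:a/2<|f|\le3a\}.$$
We claim that
$$\int_{E_a}|f|\,F_{k-1}[w]\le C\tau^{2-k}\Big(\frac a\tau\Big)^{p_*}|L_a|.\tag{5.5}$$

We may assume that $E_a$ is nonempty. Let $\rho=\min\{1,\ \tau(\varepsilon a/\tau)^{k/n}\}$ and $x\in E_a$, so that $B_\rho(x)\subset B_2$. Let $g$ be any one of $u,v,w$. By (4.3),
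$$\hat g:=g-g(x)-2\varepsilon a\le0\quad\text{in }B_\rho(x).$$
Since $g$ is subharmonic, the mean of $|\hat g|$ over $B_\rho(x)$ is at most $2\varepsilon a$. Hence $-8\varepsilon a\le\hat g\le0$ on at least three quarters of the ball. Applying this to $u$ and $v$, we get
$$|f-f(x)|=|\hat u-\hat v|\le8\varepsilon a\le a/2$$
on at least half of the ball. Therefore
$$|L_a\cap B_\rho(x)|\ge\tfrac12\omega_n\rho^n.\tag{5.6}$$

If $\tau(\varepsilon a/\tau)^{k/n}>1$, then $\rho=1$ and $\varepsilon a>\tau^{1-n/k}\ge1$. In that case (5.6) gives $\int_{B_2}|f|\ge a\omega_n/4>2$, which is impossible. So $\rho=\tau(\varepsilon a/\tau)^{k/n}$.

Applying (B) to $\hat w$, and then (5.6), we obtain
$$\int_{B_{\rho/2}(x)}F_{k-1}[w]\le C\rho^n\Big(\frac a{\rho^2}\Big)^{k-1}\le C\Big(\frac a{\rho^2}\Big)^{k-1}|L_a\cap B_\rho(x)|.$$
Let $x$ run over a maximal $\rho/2$-separated subset of $E_a$. The balls $B_{\rho/2}(x)$ cover $E_a$, and the balls $B_\rho(x)$ have bounded overlap. Summing, we bound the left side of (5.5) by $Ca(a/\rho^2)^{k-1}|L_a|$. This proves (5.5), because
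$$a\,(a/\rho^2)^{k-1}=C\tau^{2-k}(a/\tau)^{k-2k(k-1)/n}.$$

*Step 4.* Apply Theorem 4.3 to the pairs $(u,w)$, $(v,w)$ and $(w,w)$, and let $G$ be the intersection of the three resulting sets. Then $\int_GH\,F_{k-1}[w]\le C\tau$, and (4.5) holds for subsets of $B_3\setminus G$.

Let $\mathcal A=\{2\tau,4\tau,8\tau,\dots\}$. At a point of $B_1$ lying in no $E_a$ with $a\in\mathcal A$, either $|f|\le2\tau$ or $|f|\le2H/\varepsilon$. Hence
$$\int_{B_1}|f|F_{k-1}[w]\le\int_{B_1\cap G}\Big(2\tau+\frac{2H}\varepsilon\Big)F_{k-1}[w]+\int_{B_1\setminus G}|f|F_{k-1}[w]+\sum_{a\in\mathcal A}\int_{E_a}|f|F_{k-1}[w].$$

The first term is at most $C\tau$, since $\int_{B_1}F_{k-1}[w]\le C$ by (B). By (4.5) and (5.3), the second term equals
$$\int_0^\infty\!\!\int_{(B_1\setminus G)\cap\{|f|>a\}}F_{k-1}[w]\,dx\,da\le C\int_0^\infty m(a)^{1/k}\,da\le C\tau.$$
The sets $L_a$, $a\in\mathcal A$, lie in $\{|f|>\tau\}$, and no point belongs to more than three of them. So by (5.5) and (5.4), the third term is at most
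$$C\tau^{2-k}\int_{B_2\cap\{|f|>\tau\}}\Big(\frac{|f|}\tau\Big)^{p_*}\le C\tau.\qquad\square$$

*Proof of Theorem* 1.1. Let $B_{5r}(x_0)\subset\Omega$ with $r\le1$, and consider $r^nu(x_0+rx)$ and $r^nv(x_0+rx)$ on $B_5$. Their $L^1$ norms are at most $1$. Since $N(p)\ge1$, this change multiplies $d_p^{\theta_p}$ by at most $r^{-n}$, whatever the value of $p$. By a partition of unity we may thus assume that $\Omega=B_5$ and $\operatorname{supp}\eta\subset B_{1/2}$.

By (B), $\mu_k[u](B_1)+\mu_k[v](B_1)\le C$. This settles the case $d_p(u,v)^{\theta_p}\ge\tau_0$. Otherwise fix $\tau$ with $d_p(u,v)^{\theta_p}<\tau\le\tau_0$.

For small $h$ we have $d_p(u_h,v_h)^{\theta_p}<\tau$, the distance being taken in $B_2$. For $p\ge1$ this follows from Young's inequality, and for $0\le p<1$ from convergence in $L^1$. We check that $f=u_h-v_h$ satisfies the hypothesis of Theorem 5.1.

- If $0<p<\infty$, then $\int_{B_2}|f|^p\le\tau^{p+N(p)}$, which gives (5.1).
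- If $p=0$, then $d_0<\tau^{N(0)}\le\tau$, so $|B_2\cap\{|f|>\tau\}|\le\tau^{N(0)}$.
- If $p=\infty$, the set in (5.1) is empty, and any exponent may be used there.

Let $\chi\in C_0^\infty(B_1)$ and $w_t=tu_h+(1-t)v_h$. As in [15, (5.3)], two integrations by parts give
$$\int\chi\,(F_k[u_h]-F_k[v_h])=\int_0^1\!\!\int f\,F_k^{ij}[w_t]\,D_{ij}\chi\,dx\,dt.$$
We have $|F_k^{ij}[w_t]|\le CF_{k-1}[w_t]$. Applying Theorem 5.1 and letting $h\to0$, we find that $\nu=\mu_k[u]-\mu_k[v]$ satisfies
$$\Big|\int\chi\,d\nu\Big|\le C\tau\sup|D^2\chi|.$$

Take for $\chi$ the mollification of $\eta$ at scale $\sqrt\tau\le1/4$. Because the kernel is radial,
$$\sup|\eta-\chi|\le C\tau^{\alpha/2}\|\eta\|_\alpha,\qquad\sup|D^2\chi|\le C\tau^{\alpha/2-1}\|\eta\|_\alpha.$$
Together with $|\nu|(B_1)\le C$, these give $|\int\eta\,d\nu|\le C\tau^{\alpha/2}\|\eta\|_\alpha$. Letting $\tau$ decrease to $d_p(u,v)^{\theta_p}$ yields (1.3). $\square$

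The mixed Hessian measures of [16] are linear combinations of $k$-Hessian measures of sums of $k$-convex functions. They therefore satisfy (1.3) as well, with the sum of the distances between corresponding arguments on the right. Theorem 5.1 also supplies a rate in the first assertion of [15, Theorem 5.2].

**THEOREM 5.2.** *Let $0\le p\le\infty$ and $\Omega'\subset\subset\Omega$. If $u,v,w\in\Phi^k(\Omega)$ have $L^1(\Omega)$ norm at most $1$, then*
$$\int_{\Omega'}|u-v|\,d\mu_{k-1}[w]\le C(n,k,\Omega,\Omega')\,d_p(u,v)^{\theta_p}.$$

*Proof.* As before, we reduce to $\Omega=B_5$ and $\Omega'=B_1$. We have $\int_{B_1}|u_h|F_{k-1}[w_{h'}]\le C$ for small $h,h'$. For $k>n/2$ this follows from [15, Theorem 2.7] and (B). For $k\le n/2$ it follows from [15, Theorem 4.3], with $q=1$ and $l=k-1$, applied to $u_h+w_{h'}-C$.

Letting $h'\to0$ and then $h\to0$, we see that $u$, and likewise $v$, has norm at most $C$ in $L^1(B_1,\mu_{k-1}[w])$. So the integral is well defined, and the estimate holds when $d_p^{\theta_p}\ge\tau_0$.

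If $d_p^{\theta_p}<\tau\le\tau_0$, Theorem 5.1 gives $\int_{B_1}|u_h-v_h|F_{k-1}[w_{h'}]\le C\tau$ for small $h,h'$. Let $h'\to0$ by weak convergence, then $h\to0$ by Fatou's lemma, and finally let $\tau$ decrease to $d_p^{\theta_p}$. $\square$

## 6. Optimality

We now prove Theorem 1.2. We may assume that $0\in\Omega'$. Fix $\zeta\in C_0^\infty(\Omega')$ with $\zeta\ge0$ and $\zeta=1$ near $0$. Constants in this section may depend on all the data of the theorem.

For each small $\tau>0$ we construct $k$-convex functions $u,v$, bounded in $L^1(\Omega)$ independently of $\tau$, and a test function $\eta$ such that
$$d_p(u,v)\le C\tau^{1/\theta_p},\qquad\|\eta\|_\alpha\le C,\qquad\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\ge c\,\tau^{\alpha/2}.\tag{6.1}$$
The theorem follows on multiplying $u,v,\eta$ by small fixed constants and taking $\tau=(\delta/C)^{\theta_p}$. Throughout, $r=\sqrt\tau$.

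*The case $p\le p_*$.* Here $N(p)=\frac n2(1-p/k)$. Let $g$ satisfy $g'(t)=t^{1-n/k}$ for $t>0$. Then $g(|x|)$ is $k$-convex and locally integrable, and $F_k$ vanishes on it away from the origin. Put
$$u=\max\{g(|x|),g(2r)\},\qquad v=\max\{g(|x|),g(r)\}.$$
The measures $\mu_k[u]$ and $\mu_k[v]$ are supported on $\partial B_{2r}$ and $\partial B_r$ respectively. By (2.1), applied to mollifications, each has mass $\binom nk\omega_n$. With $\eta=|x|^\alpha\zeta$, the difference in (6.1) is therefore $\binom nk\omega_n(2^\alpha-1)\tau^{\alpha/2}$.

Moreover $|u-v|\le Cr^{2-n/k}$, and $u=v$ outside $B_{2r}$. Hence
$$d_0(u,v)\le C\tau^{n/2},\qquad d_p(u,v)\le Cr^{2-n/k+n/p}=C\tau^{1+N(p)/p}\quad(p>0).$$
This proves (6.1). For $\alpha=2$ the function $\eta$ is smooth and independent of $\tau$.

*The case $p>p_*$.* Here $N(p)=k-1$ for finite $p$. Write $x=(y,s,z)\in\mathbf R^{k-1}\times\mathbf R\times\mathbf R^{n-k}$, the last factor being absent if $k=n$. If $U$ is a convex function of $(y,s)$ alone, mollification shows that $\mu_k[U]$ is the product of $dz$ with the Monge–Ampère measure of $U$ in $\mathbf R^k$. The latter assigns to a set the volume of its image under the subdifferential.

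The example is a counterpart of the one in [8, Section 4], where caps are cut from a lower dimensional ball. Let $\psi$ be the piecewise linear interpolant of $s^2$ at the nodes $s_i=ir$, $i\in\mathbf Z$. Put
$$v=|y|+s^2,\qquad u=\max\{v,\psi(s)\}.$$
Then $0\le u-v\le\tau/4$, and $u=v$ where $|y|\ge\tau/4$. Hence
$$d_0(u,v)\le C\tau^{k-1},\qquad d_p(u,v)\le C\tau^{1+(k-1)/p}\quad(0<p\le\infty),\tag{6.2}$$
as required in (6.1).

The measure $\mu_k[v]$ is $2\omega_{k-1}\,ds\,dz$ on the subspace $\{y=0\}$. The subdifferential of $u$ at $(0,s_i)$ contains the disc $\{|\xi|\le1\}\times\{2s_i\}$ and the segment $\{0\}\times[2s_i-r,\,2s_i+r]$. It therefore contains their convex hull, whose volume is $2r\omega_{k-1}/k$.

Choose a smooth $1$-periodic function $\chi\ge0$ with $\chi(0)=1$ and $\int_0^1\chi\le1/(2k)$. Let $\eta=r^\alpha\chi(s/r)\zeta$, so that $\|\eta\|_\alpha\le C$. Put $I=\int\zeta(0,s,z)\,ds\,dz>0$. As $r\to0$,
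$$r^{-\alpha}\int\eta\,d\mu_k[u]\ge\frac{2\omega_{k-1}}k\sum_ir\int\zeta(0,s_i,z)\,dz\longrightarrow\frac{2\omega_{k-1}}kI,$$
while
$$r^{-\alpha}\int\eta\,d\mu_k[v]\longrightarrow2\omega_{k-1}I\int_0^1\chi\le\frac{\omega_{k-1}}kI.$$
This proves (6.1).

To obtain a fixed test function when $\alpha=2$, take instead
$$v=|y|,\qquad u=\max\{|y|,\tau|s|\},\qquad\eta=\zeta.$$
Then (6.2) still holds and $\mu_k[v]=0$. The subdifferential of $u$ at the origin of $\mathbf R^k$ has volume $2\tau\omega_{k-1}/k$. Hence $\int\eta\,d\mu_k[u]\ge c\tau$, and Theorem 1.2 is proved. $\square$
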